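\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype,tikz}
\usepackage[tmargin=25mm,bmargin=25mm,lmargin=32mm,rmargin=32mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\PP}{\mathcal{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\stw}{stw}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{\textbf{A short proof of the improved\\ planar graph product structure theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ueckerdt, Wood and Yi [Electron.\ J.\ Combin.\ 2022] showed that every planar graph is contained in the strong product of a path and a planar graph of simple treewidth at most 6. We give a short, self-contained proof, by an induction in which the boundary can always be taken to be a 5-cycle.
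\end{abstract}

\section{Introduction}

How much work is needed to show that planar graphs have product structure? This note obtains the best known bound from one parity count and a short induction. We begin with the definitions. All graphs are finite and simple.

A \emph{tree-decomposition} of a graph $G$ assigns a \emph{bag} $B_x\subseteq V(G)$ to each node $x$ of a tree, so that the two ends of each edge of $G$ share a bag, and the nodes whose bags contain any given vertex form a non-empty subtree. Its \emph{width} is $\max_x|B_x|-1$, and the least possible width is the \emph{treewidth} $\tw(G)$. A tree-decomposition is \emph{$k$-simple} if its width is at most $k$ and no set of $k$ vertices is contained in the bags of three distinct nodes. The least $k$ for which one exists is the \emph{simple treewidth} $\stw(G)$. Thus $\tw(G)\leq\stw(G)$.

The \emph{strong product} $A\boxtimes B$ has vertex set $V(A)\times V(B)$, and two distinct pairs are adjacent when, in each coordinate, their entries are equal or adjacent. The original product structure theorem is due to Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood.

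\begin{thm}[\cite{DJMMUW}]\label{Eight}
For each planar graph $G$ there are a planar graph $H$ with $\tw(H)\leq8$ and a path $P$ such that $H\boxtimes P$ has a subgraph isomorphic to $G$.
\end{thm}

Its consequences for planar graphs include bounded queue-number~\cite{DJMMUW}, bounded nonrepetitive chromatic number~\cite{DEJWW}, and asymptotically optimal adjacency labels~\cite{DEGJMM}. Our subject is the following strengthening by Ueckerdt, Wood and Yi, whose bound remains the best known (see~\cite{MSS}).

\begin{thm}[\cite{UWY}]\label{Six}
For each planar graph $G$ there are a planar graph $H$ with $\stw(H)\leq6$ and a path $P$ such that $H\boxtimes P$ has a subgraph isomorphic to $G$.
\end{thm}

We keep several ideas from earlier work. Cutting recursively along three paths that leave a triangular face goes back to Pilipczuk and Siebertz~\cite{PS}, and taking these paths in a fixed spanning tree to~\cite{DJMMUW}. Limiting the boundary to five parts, and covering eight parts by two bags of size seven, are both from~\cite{UWY}. The other closely related work is that of Bose, Gouin, Morin and Odak~\cite{BGMO}, who compute such decompositions in linear time by locating the triangle in a dual spanning tree.

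What is new is the induction hypothesis. The induction in~\cite{UWY} runs over cycles in a fixed triangulation that consist of $k\leq5$ tree paths. Ours runs over arbitrary plane graphs with a spanning forest that has at most five roots, all on the outer face. This shortens the argument in three ways.
\begin{itemize}
\item Any outer vertex can be made a root, so we may assume that the boundary is a cycle on exactly five vertices. The five cases $k=1,\dots,5$ disappear.
\item In a pentagon, one parity count finds a triangle whose position is completely determined up to rotation. This replaces the two colourings, the $K_5$-minor argument and the appeal to Sperner's Lemma in~\cite{UWY}. The subproblems and the two bags can then be written down explicitly, with no intermediate decomposition of width 7.
\item Each chosen path is contracted to a root before the recursion, so it is never split into subpaths. The tree-decompositions supplied by induction are used as they stand, with no rewriting of their bags.
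\end{itemize}

\section{Proof of Theorem~\ref{Six}}

The graph $H$ will be obtained by contracting paths of a spanning tree of $G$. A \emph{partition} $\PP$ of $G$ is a set of disjoint connected subgraphs, called \emph{parts}, that cover $V(G)$. Contracting each part to a vertex, and discarding loops and repeated edges, gives the \emph{quotient} $G/\PP$, which is planar whenever $G$ is. We identify a one-vertex part with its vertex.

A forest is \emph{rooted at} a set $R$ of its vertices if each component contains exactly one vertex of $R$, called its \emph{root}. The \emph{parent} of any other vertex is its neighbour on the path to its root. A path $x_0\dots x_p$ with $p\geq0$ is \emph{vertical} if $x_{i-1}$ is the parent of $x_i$ for $1\leq i\leq p$. A rooted spanning tree of $G$ is a \emph{BFS tree} if each vertex has the same distance to the root in the tree as in $G$. The following observation links partitions to products.

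\begin{lem}[\cite{DJMMUW}]\label{Product}
If $\PP$ partitions a connected graph $G$ into vertical paths of a BFS tree, then $(G/\PP)\boxtimes P$ has a subgraph isomorphic to $G$ for some path $P$.
\end{lem}

\begin{proof}
Let $A_v$ be the part containing $v$, let $d(v)$ be the distance from $v$ to the root, and let $P$ be the path $0,1,\dots,\max_v d(v)$. The map $v\mapsto(A_v,d(v))$ is injective, because $d$ is injective on each vertical path. If $vw$ is an edge, then $A_v$ and $A_w$ are equal or adjacent, and $|d(v)-d(w)|\leq1$. So edges are mapped to edges.
\end{proof}

The next lemma supplies the triangle. It is a Sperner-type statement for the pentagon (compare~\cite{DPS}) and is implicit in~\cite{UWY}. We prove it directly, by applying the familiar double count behind Sperner's Lemma to a different set of edges. Colours and their indices are taken modulo 5.

\begin{lem}\label{Pentagon}
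Let $G$ be a plane graph with outer cycle $r_1r_2r_3r_4r_5$ whose inner faces are triangles. Colour the vertices with $1,\dots,5$ in any way such that each $r_i$ has colour $i$. Then some inner face has colours $c+1,c+3,c+5$ for some $c$.
\end{lem}

\begin{proof}
Call an edge \emph{short} if the colours of its ends differ by $\pm1$. Every edge lies on two faces and the outer face has five short edges, so some inner face has an odd number of short edges. By rotational symmetry, assume that one of them has colours 5 and 1. If the third vertex had colour $1$, $2$, $4$ or $5$, then the face would have exactly two short edges. So it has colour 3.
\end{proof}

Let $T$ be a rooted spanning forest of $G$. Call a partition $\PP$ of $G$ \emph{good} (for $T$) if its parts are vertical paths, each root is a part on its own, and $G/\PP$ has a 6-simple tree-decomposition with all the roots in one bag.

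\begin{lem}\label{Main}
Let $G$ be a plane graph, and let $T$ be a spanning forest of $G$ rooted at a set $R$ of at most five vertices on the outer face. Then $G$ has a good partition.
\end{lem}

\begin{proof}
We use induction on $|V(G)|$. If $|V(G)|\leq5$, take one-vertex parts and a single bag. So let $|V(G)|\geq6$.

\medskip\noindent\emph{Making a pentagon.}
The following operations do not change $V(G)$, and a partition that is good after any of them was also good before: adding an edge to $G$; deleting an edge between two roots (the roots share a bag anyway); and making a vertex a root by removing its parent edge from $T$.

Delete all edges between roots. Since $|V(G)|>|R|$, some edge remains, and hence some edge lies on the outer face. It has an end that is not a root. If $|R|<5$, make this end a root and repeat. We arrive at five pairwise non-adjacent roots on the outer face. Now add edges so that the roots form the outer cycle $r_1r_2r_3r_4r_5$ and every inner face is a triangle.\footnote{Explicitly: join a new vertex $z$ in the outer face to the roots, number them in their order around $z$, and draw each edge $r_ir_{i+1}$ alongside the path $r_izr_{i+1}$. Extend to a plane triangulation, delete $z$, and take the face that contained $z$ as the outer face.}

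\medskip\noindent\emph{Cutting.}
Give colour $i$ to the component of $T$ with root $r_i$. By Lemma~\ref{Pentagon}, after rotating the indices, there is an inner face $v_1v_3v_5$ in which $v_i$ has colour $i$. For $i\in\{1,3,5\}$, let $P_i$ be the path in $T$ between $v_i$ and $r_i$. These three paths have different colours, so they are disjoint. They divide the pentagon, less the face $v_1v_3v_5$, into three regions with boundaries
\begin{align*}
C_1&:=P_1\cup r_1r_2r_3\cup P_3\cup v_3v_1,\\
C_2&:=P_3\cup r_3r_4r_5\cup P_5\cup v_5v_3,\\
C_3&:=P_5\cup r_5r_1\cup P_1\cup v_1v_5.
\end{align*}
These are cycles, except that $C_3$ may be the single edge $r_5r_1$, with nothing inside it.

Contract each non-empty path $Q_i:=P_i-r_i$ to a vertex $q_i$, and put $q_i:=r_i$ if $Q_i$ is empty; see Figure~\ref{Picture}. The subgraph of $G$ drawn on or inside $C_j$ becomes a plane graph $G_j$. The vertices of $C_j$ become a set $R_j$ on the outer face of $G_j$, namely
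\[
R_1=\{q_1,r_1,r_2,r_3,q_3\},\quad
R_2=\{q_3,r_3,r_4,r_5,q_5\},\quad
R_3=\{q_5,r_5,r_1,q_1\}.
\]
Each vertex strictly inside $C_j$ has its parent on or inside $C_j$. So, after the contraction, the parent edges of these vertices form a spanning forest $T_j$ of $G_j$ rooted at $R_j$. Each $G_j$ misses $r_2$ or $r_4$, so by induction it has a partition $\PP_j$ that is good for $T_j$.

Let $\PP$ consist of the five roots of $T$, the non-empty paths $Q_i$, and, for each $j$, the parts of $\PP_j$ that avoid $R_j$. The latter parts cover exactly the vertices strictly inside $C_j$, where the parent relations of $T_j$ and $T$ agree. Hence $\PP$ is a partition of $G$ into vertical paths of $T$. Every edge of $G$ lies on or inside some $C_j$, so, writing $q_i$ also for a part $Q_i$, we have
\[
G/\PP=H_1\cup H_2\cup H_3,\qquad\text{where }H_j:=G_j/\PP_j.
\]

\begin{figure}[t]
\centering
\begin{tikzpicture}[font=\small,
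 vtx/.style={circle,draw,fill=white,inner sep=1.2pt},
 bag/.style={draw,rounded corners,inner sep=5pt,align=center}]
\fill[black!15] (225:0.9)--(90:0.85)--(315:0.9)--cycle;
\foreach \i/\a in {1/234,2/162,3/90,4/18,5/306}
  {\node[vtx] (r\i) at (\a:2.1) {$r_{\i}$};}
\node[vtx] (q1) at (225:0.9) {$q_1$};
\node[vtx] (q3) at (90:0.85) {$q_3$};
\node[vtx] (q5) at (315:0.9) {$q_5$};
\draw (r1)--(r2)--(r3)--(r4)--(r5)--(r1);
\draw (q1)--(q3)--(q5)--(q1);
\draw[very thick] (r1)--(q1) (r3)--(q3) (r5)--(q5);
\node at (162:1.1) {$G_1$};
\node at (18:1.1) {$G_2$};
\node at (270:1.2) {$G_3$};
\node[bag,label=above:$X$] (X) at (4.5,0.8) {$r_1,r_2,r_3,r_4,r_5$\\$q_1,q_3$};
\node[bag,label=above:$Y$] (Y) at (8,0.8) {$r_1,r_3,r_4,r_5$\\$q_1,q_3,q_5$};
\node[bag,dashed] (H1) at (4.5,-1.3) {$H_1$};
\node[bag,dashed] (H2) at (7.2,-1.3) {$H_2$};
\node[bag,dashed] (H3) at (8.8,-1.3) {$H_3$};
\draw (X)--(Y);
\draw (X)--node[left]{$R_1$}(H1);
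\draw (Y)--node[left]{$R_2$}(H2);
\draw (Y)--node[right]{$R_3$}(H3);
\end{tikzpicture}
\caption{The pentagon after contracting $Q_1,Q_3,Q_5$, and the tree-decomposition of $G/\PP$.}
\label{Picture}
\end{figure}

\noindent\emph{Gluing.}
Take two adjacent nodes with bags
\[
X:=\{r_1,r_2,r_3,r_4,r_5,q_1,q_3\},\qquad
Y:=\{r_1,r_3,r_4,r_5,q_1,q_3,q_5\}.
\]
Thus $X=R\cup R_1$ and $Y=R_2\cup R_3$. Each $H_j$ has a 6-simple tree-decomposition with a node whose bag contains $R_j$. Join this node by an edge $e_j$ to the node of $X$ if $j=1$, and to the node of $Y$ otherwise.

The result is a tree-decomposition of $G/\PP$. Indeed, every vertex and edge lies in some $H_j$, and a vertex outside $X\cup Y$ lies in only one. A vertex of $X\cup Y$ lies in $H_j$ only if it belongs to $R_j$, and then it is in the bags at both ends of $e_j$.

All bags have size at most 7, and $R\subseteq X$. Finally, let $S$ be a set of six vertices. The nodes whose bags contain $S$ form a possibly empty subtree. This subtree uses no edge $e_j$, since the bags at the ends of $e_j$ intersect in $R_j$ and $|R_j|\leq5$. So it lies within the two new nodes or within the decomposition of one $H_j$, and therefore has at most two nodes. Thus the decomposition is 6-simple, and $\PP$ is good.
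\end{proof}

With a single root we recover the full partition result of~\cite{UWY}.

\begin{cor}\label{Partition}
For every rooted spanning tree $T$ of a connected planar graph $G$, some partition $\PP$ of $G$ into vertical paths of $T$ satisfies $\stw(G/\PP)\leq6$.
\end{cor}

\begin{proof}
Draw $G$ with the root on the outer face and apply Lemma~\ref{Main}.
\end{proof}

To deduce Theorem~\ref{Six}, add edges to make $G$ connected while keeping it planar, and apply Corollary~\ref{Partition} to a BFS tree. The quotient $H:=G/\PP$ is planar with $\stw(H)\leq6$, and Lemma~\ref{Product} provides the path $P$.

The best constant is still unknown. Merker, Scherzer and Schneider~\cite{MSS} constructed a planar graph for which every partition into shortest paths has a quotient of treewidth at least 5. Vertical paths of a BFS tree are shortest paths, so the bound in Corollary~\ref{Partition} is within one of optimal. Can it be lowered to 5?

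\end{document}
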